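# Display calculi for non-normal logics via a cut-free canonical model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Greco, Palmigiano and Tzimoulis introduced two-sorted display calculi for monotonic modal logic, the conditional logic CK, and several extensions. Their main result is that these calculi are sound, complete and conservative, with cut elimination and the subformula property. We give a self-contained proof whose only tool is Lindenbaum's lemma: the ordinary canonical model construction works for these calculi with cut removed. We also show that, in the monotonic case, completeness needs a correction if it is to cover all theorems rather than just the axioms. We prove the corrected statement too.

## 1. Introduction

### Previous proofs

The result is due to Chen, Greco, Palmigiano and Tzimoulis [1]; see also the extended version [2]. Their argument has four parts.

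- Soundness uses runs of the correspondence algorithm ALBA and the theory of analytic rules [6], which goes back to Kracht [9].
- Conservativity uses canonical extensions of heterogeneous algebras and the canonicity theorem for inductive inequalities [7].
- Cut elimination uses the multi-type version [5] of Belnap's metatheorem [4].
- Completeness is argued by deriving the translation of each axiom. A general procedure for this was given later in [3].

There is also a semantic cut elimination theorem for single-type display calculi with analytic rules, by Greco, Jipsen, Liang, Palmigiano and Tzimoulis [8]. It uses polarities and lattices of Galois-stable sets.

### What is new

We build one Kripke model from maximal sets of structures that have no cut-free refutation (Section 3). Four short lemmas give cut elimination and frame completeness together, for both languages and every set of analytic rules. Conservativity then needs only the textbook canonical model of the original logic.

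The proof uses no ALBA, canonicity theorem, duality theory or cut reduction, and no axiom has to be derived by hand. It relies on the Boolean base, so it is less general than [8], and it gives no stepwise procedure for removing cuts.

We also correct the statement. We prove completeness in the sense argued in [1], derivability of the translated axioms, for the calculi exactly as printed. For the conditional calculi we prove the stronger claim that every translated *theorem* is derivable. **That stronger claim is false for the monotonic calculi printed in [1].** We give counterexamples and prove it after adding sound analytic rules.

### Credit for ideas

Extracting a model from cut-free unprovability is Schütte's idea [10]. Lemma 4 is a cut-free form of the modal existence lemma and of Esakia's lemma on directed intersections. The use of linear conclusions in Lemma 6 is familiar from algebraic proof theory [8, 11]. The models in Section 4.2 are the standard ones [12, 13].

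The added rules are display versions of the usual variable-arity sequent rules for non-normal logics [14]. I recall the simplest one, $\mathrm C_1$, from later versions of [1], and claim no novelty for it.

## 2. Definitions and main theorem

### Logics and translation

In the *monotonic case*, $\mathbf L_E$ is classical logic with the rule "from $\varphi\to\psi$ infer $\nabla\varphi\to\nabla\psi$" and any set $E$ of the schemes

$$\mathrm N:\nabla\top,\qquad \mathrm P:\neg\nabla\bot,\qquad \mathrm C:\nabla p\wedge\nabla q\to\nabla(p\wedge q),$$
$$\mathrm T:\nabla p\to p,\qquad \mathrm D:\nabla p\to\neg\nabla\neg p.$$

In the *conditional case*, $\mathbf L_E$ is classical logic with the following two rules.

- RCEA: from $\varphi\leftrightarrow\psi$ infer $(\varphi>\chi)\leftrightarrow(\psi>\chi)$.
- RCK: from $\bigwedge_{i=1}^n\varphi_i\to\psi$ infer $\bigwedge_{i=1}^n(\chi>\varphi_i)\to(\chi>\psi)$, for $n\ge0$.

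Here $E$ is any set of the schemes

$$\mathrm{ID}:p>p,\qquad \mathrm{CS}:p\wedge q\to(p>q),\qquad \mathrm{CEM}:(p>q)\vee(p>\neg q).$$

The calculi have formulas $A$ of type $\mathsf S$ and $\alpha$ of type $\mathsf N$. In the two cases, respectively,

$$A::=p\mid\top\mid\bot\mid\neg A\mid A\wedge A\mid\langle\nu\rangle\alpha\mid[\nu^c]\alpha,\qquad \alpha::=[\ni]A\mid\langle\not\ni\rangle A;$$
$$A::=p\mid\top\mid\bot\mid\neg A\mid A\wedge A\mid\alpha\rhd A,\qquad \alpha::=[\ni]A\mid[\not\ni\rangle A\mid\alpha\cap\alpha.$$

The maps $\tau_1,\tau_2$ fix atoms and constants, commute with $\wedge$, and satisfy

$$\tau_i\neg\varphi=\neg\tau_{3-i}\varphi,\qquad \tau_1\nabla\varphi=\langle\nu\rangle[\ni]\tau_1\varphi,\qquad \tau_2\nabla\varphi=[\nu^c]\langle\not\ni\rangle\tau_2\varphi,$$
$$\tau_i(\varphi>\psi)=([\ni]\tau_i\varphi\cap[\not\ni\rangle\tau_i\varphi)\rhd\tau_i\psi.$$

The *translation* of $\varphi\to\psi$ is $\tau_1\varphi\vdash\tau_2\psi$. An axiom that is not an implication is given the antecedent $\top$.

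### The base calculi

Every *structure* has a type and a *side*, left or right. Each formula gives one structure on each side. In each type there is a unit $I$ and a binary comma on each side, and a negation $*$ that changes sides. These are the Boolean structural connectives of [1] in Gentzen-style notation.

A sequent $X\vdash Y$ consists of a left and a right structure of the same type. We write $Z\bowtie Z'$ for the sequent formed by two structures of opposite sides, whichever of them is the left one.

The modal structural connectives are listed below. The first four rows belong to the monotonic case. The first row and the last two belong to the conditional case.

| Relation | Interderivable sequents |
|---|---|
| $R_\ni(n,w)$ | $\Gamma\vdash[\ni]X\iff\langle\in\rangle\Gamma\vdash X$ |
| $R_{\not\ni}(n,w)$ | $\langle\not\ni\rangle X\vdash\Gamma\iff X\vdash[\notin]\Gamma$ |
| $R_\nu(w,n)$ | $\langle\nu\rangle\Gamma\vdash X\iff\Gamma\vdash[\nu^{-1}]X$ |
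| $R_{\nu^c}(w,n)$ | $X\vdash[\nu^c]\Gamma\iff\langle(\nu^c)^{-1}\rangle X\vdash\Gamma$ |
| $R_{\not\ni}(n,w)$ | $\Gamma\vdash[\not\ni\rangle X\iff X\vdash[\notin\rangle\Gamma$ |
| $R_f(w,n,v)$ | $X\vdash\Gamma\rhd Y\iff\Gamma\blacktriangle X\vdash Y\iff\Gamma\vdash X\blacktriangleright Y$ |

In the table $X,Y$ have type $\mathsf S$ and $\Gamma$ has type $\mathsf N$. Each variable of a row stands alone in exactly one sequent, and has that side throughout the row. This fixes the types and sides of each connective and its arguments.

The base calculus has the axiom $p\vdash p$ and the rules in the table. In each type it also has cut, the weakening, contraction, exchange, associativity and invertible unit rules on both sides, and

$$X,Y\vdash Z\iff Y\vdash *X,Z,\qquad X\vdash Y,Z\iff *Y,X\vdash Z,$$
$$*X\vdash Y\iff *Y\vdash X,\qquad X\vdash *Y\iff Y\vdash *X,\qquad X\vdash Y\iff *Y\vdash *X.$$

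By peeling off one connective at a time, these invertible rules *display* any substructure occurrence: they make it stand alone on its side.

Each logical connective $c\ne\neg$ has a structural twin $\hat c$. The twin of $\wedge$ or $\cap$ is the left comma. The twins of $\top$ and $\bot$ are the left and right $I$. The twin of a modal connective has the same symbol. The logical rules, for formulas $A_i$ of the appropriate types, are

$$\frac{\hat c(A_1,\dots,A_n)\bowtie Z}{c(A_1,\dots,A_n)\bowtie Z}\ (\mathrm{L1})\qquad\qquad
\frac{A_1\bowtie Z_1\quad\cdots\quad A_n\bowtie Z_n}{c(A_1,\dots,A_n)\bowtie\hat c(Z_1,\dots,Z_n)}\ (\mathrm{L2}).$$

Negation has (L1) on both sides, with twin $*$. The rule (L1) for $\top$ and $\bot$ is not printed in [1], but follows from the weakening and unit rules.

### The extensions

A rule is *analytic* if its finitely many premises and its conclusion are built from structure variables by structural connectives, and every variable of the rule occurs exactly once in the conclusion. Each variable has a fixed type and side.

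The following rules are analytic. An empty list means $I$, and $\Gamma\prec\Delta$ abbreviates $\langle\in\rangle\Gamma\vdash[\notin\rangle\Delta$.

$$\frac{\langle\not\ni\rangle(\langle\in\rangle\Gamma_1,\dots,\langle\in\rangle\Gamma_k)\vdash\Theta}{\langle\nu\rangle\Gamma_1,\dots,\langle\nu\rangle\Gamma_k\vdash[\nu^c]\Theta}\ (\mathrm C_k,\ k\ge0)\qquad
\frac{\langle\in\rangle\Gamma_1,\dots,\langle\in\rangle\Gamma_k\vdash I}{\langle\nu\rangle\Gamma_1,\dots,\langle\nu\rangle\Gamma_k\vdash I}\ (\mathrm D_k,\ k\ge1)$$

$$\frac{\langle\in\rangle\Gamma\vdash X}{\langle\nu\rangle\Gamma\vdash X}\ (\mathrm T)\qquad
\frac{\Gamma\prec\Delta\quad\langle\in\rangle\Gamma\vdash X}{I\vdash(\Gamma,\Delta)\rhd X}\ (\mathrm{ID})\qquad
\frac{\Gamma\prec\Delta\quad X\vdash[\notin\rangle\Delta\quad Y\vdash Z}{X,Y\vdash(\Gamma,\Delta)\rhd Z}\ (\mathrm{CS})$$

$$\frac{\Gamma\prec\Delta\quad\Gamma\prec\Pi\quad\Theta\prec\Delta\quad\Theta\prec\Pi\quad Y\vdash X}{I\vdash((\Gamma,\Delta)\rhd X),\ ((\Theta,\Pi)\rhd *Y)}\ (\mathrm{CEM})$$

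Up to invertible base rules, the rules of [1] for N, C, P and D are $\mathrm C_0,\mathrm C_2,\mathrm D_1$ and $\mathrm D_2$. Its other four rules are as named.

Let $\mathsf{DC}_E$ be the base calculus with the rules for $E$. **This is the calculus of [1].** In the conditional case put $\mathsf{DC}^+_E=\mathsf{DC}_E$. In the monotonic case obtain $\mathsf{DC}_E^+$ by adding:

- $\mathrm C_1$;
- all $\mathrm C_k$ with $k\ge1$, if $E$ contains C;
- all $\mathrm D_k$, if $E$ contains C and at least one of P, D.

### Semantics

A *frame* has two sorts, $W$ for type $\mathsf S$ and $\mathcal N$ for type $\mathsf N$, and arbitrary relations as in the table, with $w,v\in W$ and $n\in\mathcal N$. The powerset algebras of frames are the perfect heterogeneous algebras of [1]. A *model* also assigns a subset of $W$ to each atom.

The usual truth clauses can be stated uniformly. Say that an element *realizes* a left structure if the structure is true there, and realizes a right structure if it is false there. Let $\|Z\|$ be the set of realizers of $Z$. For every structural connective $c$,

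$$\|c(Z_1,\dots,Z_n)\|=\exists_c(\|Z_1\|,\dots,\|Z_n\|),$$

where $\exists_c$ is defined as follows.

- For $I$, comma and $*$, it is the whole sort, intersection and the identity map, respectively.
- For modal $c$, match the variables $X,\Gamma,Y$ in its row with the coordinates $w,n,v$. Take the related tuples whose argument coordinates lie in the given sets, and project to the remaining coordinate.

For example, $\Gamma\rhd Y$ is false at $w$ iff $R_f(w,n,v)$ for some $n$ where $\Gamma$ is true and some $v$ where $Y$ is false. Each $\exists_c$ is monotone, and membership in its value is witnessed by one element of each argument.

A logical connective has the same truth clause as its twin. The sequent $Z\bowtie Z'$ *holds* if $\|Z\|\cap\|Z'\|=\varnothing$, that is, if the truth set of its left side is contained in that of its right side.

A frame *validates* a sequent if the sequent holds in all models on it. It validates a structural rule if, under every assignment of subsets to the variables, the conclusion holds whenever the premises do.

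The base calculus is sound on every frame. Indeed, the Boolean rules and cut are laws of sets, all sequents in a row fail under the same condition, (L1) changes no truth set, and (L2) is monotonicity of $\exists_{\hat c}$.

Letting the connectives act on truth sets, put, for $U,V\subseteq W$,

$$\ell U=\langle\nu\rangle[\ni]U,\qquad hU=[\nu^c]\langle\not\ni\rangle U,\qquad U>V=([\ni]U\cap[\not\ni\rangle U)\rhd V.$$

The maps $\ell$ and $h$ are monotone. As in [1], a frame for the monotonic case is *supported* if $\ell=h$.

**Theorem 1.** *In both cases, and for every $E$:*

**(a)** *A sequent is derivable in $\mathsf{DC}_E$ iff it is valid on all frames that validate the translations of $E$. In particular, those translations are derivable.*

**(b)** *$\mathsf{DC}_E$ and $\mathsf{DC}_E^+$ have cut elimination and the subformula property.*

**(c)** *If either calculus derives $\tau_1\varphi\vdash\tau_2\psi$, then $\varphi\to\psi\in\mathbf L_E$.*

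**(d)** *If $\varphi\to\psi\in\mathbf L_E$, then $\mathsf{DC}_E^+$ derives $\tau_1\varphi\vdash\tau_2\psi$.*

**(e)** *In the monotonic case, the added rules are valid on all supported frames that validate the translations of $E$. Without the added rules, (d) fails for every $E$.*

## 3. The cut-free canonical model

**Theorem 2.** *Extend either base calculus by any set $\mathcal R$ of analytic rules. There is a model whose frame validates $\mathcal R$, such that every sequent holding in the model has a cut-free derivation.*

For now we allow empty sorts. In this section *provable* means derivable without cut.

**Directed sets.** For structures of the same type and side, say that $Z'$ *strengthens* $Z$ if replacing an occurrence of $Z$ by $Z'$ as a substructure always preserves provability. This is a preorder, and structural connectives respect it. By display and weakening, $(Z,Z')$ strengthens both $Z$ and $Z'$.

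A nonempty set $F$ of structures of one type and side is *directed* if any two members have a common strengthening in $F$. Singletons are directed. If $F_1,\dots,F_n$ are directed, so is

$$c(F_1,\dots,F_n)=\{c(Z_1,\dots,Z_n):Z_i\in F_i\}.$$

**Points.** A finite set of structures of one type *clashes* if the sequent $X_1,\dots,X_m\vdash Y_1,\dots,Y_k$ listing its left and right members is provable. Order, bracketing and repetition do not matter, and finite supersets of clashing sets clash.

A set of structures of one type is *consistent* if no finite subset clashes. A *point* is a maximal consistent set. By Lindenbaum's argument, every consistent set extends to a point. Write $[F]$ for the set of points that include $F$, and $[Z]$ for $[\{Z\}]$.

**Lemma 3.** *Let $u$ be a point. For structures of its type:*

1. *Each of $I$, $(Z,Z')$ and $*Z$ belongs to $u$ iff all its arguments do. Hence each side $F$ of $u$ is directed, and $[F]=\{u\}$.*
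2. *$Z\notin u$ iff $Z\bowtie Z'$ is provable for some $Z'\in u$.*
3. *For directed $F,G$ of opposite sides, $[F]\cap[G]=\varnothing$ iff $Z\bowtie Z'$ is provable for some $Z\in F$ and $Z'\in G$.*

*Proof.* By the Boolean rules, replacing $I$, $(Z,Z')$ or $*Z$ by its arguments does not change whether a finite set clashes. Maximality gives the first sentence of (1). So each side of $u$ contains $I$ and is closed under comma, hence is directed. A point including one side of $u$ includes the other, by $*$, and so equals $u$.

For (2), if $Z\notin u$ then $Z$ together with finitely many members of $u$ clashes. Pack those members into one structure $Z'$ on the side opposite to $Z$, using $I$, comma and $*$. By (1), $Z'\in u$. The converse is consistency of $u$.

For (3), $[F]\cap[G]$ is empty iff a finite subset of $F\cup G$ clashes. By weakening and directedness, we may take that subset to have one member from each set. ∎

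**The model.** The two sorts consist of the points of the two types. An atom $p$ is true at $u$ iff its left copy belongs to $u$.

For each row of the table, a tuple of points is *related* iff no instance of the row is provable when each variable is taken from the corresponding point. The sequents in a row are interderivable, so it does not matter which one is used.

**Lemma 4 (existence).** *For every structural connective $c$ and directed sets $F_i$ of the appropriate types and sides,*

$$[c(F_1,\dots,F_n)]=\exists_c([F_1],\dots,[F_n]).$$

*Proof.* For Boolean $c$ this is Lemma 3(1). Let $c$ be modal. Call a tuple of sets $(G_0,\dots,G_n)$ *free* if no sequent $Z_0\bowtie c(Z_1,\dots,Z_n)$ with $Z_i\in G_i$ is provable. Thus points are related iff their appropriate sides form a free tuple.

Let $u_0$ be a point and $F_0$ its side opposite to $c$. By Lemma 3(2),

$$u_0\in[c(F_1,\dots,F_n)]\iff(F_0,F_1,\dots,F_n)\text{ is free}.$$

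This gives the inclusion $\supseteq$.

Conversely, suppose the tuple is free. Displaying $Z_1$ turns the sequent into $Z_1\bowtie c'(Z_0,Z_2,\dots,Z_n)$, up to the order of arguments, where $c'$ is another connective of the row. By Lemma 3(3), some point $u_1$ includes both $F_1$ and $c'(F_0,F_2,\dots,F_n)$. Since $u_1$ is consistent, the tuple stays free when $F_1$ is enlarged to the whole corresponding side of $u_1$.

If $n=2$, do the same for $F_2$. We obtain points $u_i\in[F_i]$ related to $u_0$. ∎

**Lemma 5 (truth).** *Every point realizes its members: $[Z]\subseteq\|Z\|$.*

*Proof.* By Lemma 4 for singletons, the claim passes from $Z_1,\dots,Z_n$ to any structural compound of them. So it suffices to treat formulas, on both sides, by induction.

A left atom in $u$ is true at $u$ by definition. A right atom in $u$ is false at $u$, since $p\vdash p$ is provable.

Let $Z=c(A_1,\dots,A_n)$ be on the side of its twin. This includes both cases of $\neg$. If $Z\in u$, then $\hat c(A_1,\dots,A_n)\in u$ by (L1) and Lemma 3(2). By the induction hypothesis and the first paragraph, $u$ realizes this structure, and hence realizes $Z$.

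Let $Z=c(A_1,\dots,A_n)$ be on the other side, and suppose $u$ does not realize $Z$. Then $u$ realizes $\hat c(A_1,\dots,A_n)$, with witnesses $u_i$ realizing the arguments $A_i$. By induction, the opposite copy of $A_i$ is not in $u_i$. So $A_i\bowtie Z_i$ is provable for some $Z_i\in u_i$, by Lemma 3(2). Now (L2) proves $Z\bowtie\hat c(Z_1,\dots,Z_n)$, and $\hat c(Z_1,\dots,Z_n)\in u$ by Lemma 4. Hence $Z\notin u$. ∎

**Lemma 6.** *The frame validates every rule in $\mathcal R$.*

*Proof.* Suppose an assignment to the variables $x_1,\dots,x_k$ makes the premises hold and the conclusion fail. Each $x_i$ occurs once in the conclusion, so the failure is witnessed by one point $u_i\in\|x_i\|$ for each $i$. Shrink $\|x_i\|$ to $\{u_i\}$. The conclusion still fails, and the premises still hold by monotonicity.

Let $F_i$ be the side of $u_i$ that matches $x_i$, so that $\|x_i\|=[F_i]$. An *$F$-instance* of a premise or of the conclusion replaces each occurrence of $x_i$ by a member of $F_i$. Different occurrences may receive different members. Applying Lemma 4 at each connective, and then Lemma 3(3), gives:

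> A premise or conclusion holds iff it has a provable $F$-instance.

So each premise has a provable $F$-instance. For each $i$, choose one $Z_i\in F_i$ that strengthens the finitely many structures used for $x_i$ in these instances. Then every premise is provable under $x_i:=Z_i$. The rule gives a provable $F$-instance of the conclusion. So the conclusion holds, a contradiction. ∎

*Proof of Theorem 2.* The frame validates $\mathcal R$ by Lemma 6. If $X\vdash Y$ is not provable, some point contains both $X$ and $Y$, by Lemma 3(3). That point realizes both by Lemma 5, so the sequent fails. ∎

## 4. Proof of Theorem 1

From now on, variables denote truth sets.

### 4.1. Soundness, frame completeness and cut elimination

A derivable sequent holds in the model of Theorem 2, by soundness, and so has a cut-free derivation. In every rule other than cut, each formula in a premise is a subformula of a formula in the conclusion. This proves **(b)**.

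Part **(a)** follows from soundness, Theorem 2 and the next lemma.

**Lemma 7.** *On any frame, validity of $\mathrm C_k$, $\mathrm D_k$ and $\mathrm T$ is equivalent, respectively, to the following conditions on all subsets of $W$:*

$$\bigcap_{i=1}^k\ell U_i\subseteq h\bigcap_{i=1}^kU_i;\qquad\quad
\bigcap_{i=1}^kU_i=\varnothing\ \Rightarrow\ \bigcap_{i=1}^k\ell U_i=\varnothing;\qquad\quad \ell U\subseteq U.$$

*Here an empty intersection is $W$. For each of the eight axioms, a frame validates its rule iff it validates its translation.*

*Proof.* We use monotonicity and the adjunctions

$$\langle\in\rangle\Gamma\subseteq U\iff\Gamma\subseteq[\ni]U,\qquad U\subseteq[\notin\rangle\Delta\iff\Delta\subseteq[\not\ni\rangle U.$$

Given one of the three rules, put $\Gamma_i=[\ni]U_i$ and $\Theta=\langle\not\ni\rangle\bigcap U_i$; for T, put $\Gamma=[\ni]U$ and $X=U$. Since $\langle\in\rangle\Gamma_i\subseteq U_i$, the rule yields the condition.

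Given a condition, put $U_i=\langle\in\rangle\Gamma_i$. Then $\langle\nu\rangle\Gamma_i\subseteq\ell U_i$, so the condition and the premise yield the conclusion.

The conditions for $\mathrm C_0,\mathrm C_2,\mathrm D_1,\mathrm T$ are the translations of N, C, P, T. As $\ell$ is monotone, the condition for $\mathrm D_2$ is equivalent to $\ell U\cap\ell(U^c)=\varnothing$, the translation of D.

The translations of ID, CS and CEM say

$$(U>U)=W,\qquad U\cap V\subseteq(U>V),\qquad (U>V)\cup(U>V^c)=W.$$

To get them from the rules, put $\Gamma=\Theta=[\ni]U$ and $\Delta=\Pi=[\not\ni\rangle U$, and use the middle column below. All premises then hold.

| Axiom | From rule to axiom | From axiom to rule |
|---|---|---|
| ID | $X=U$ | $U=\langle\in\rangle\Gamma$ |
| CS | $X=U,\ Y=Z=V$ | $U=[\notin\rangle\Delta,\ V=Y$ |
| CEM | $X=Y=V$ | $U=\langle\in\rangle\Gamma\cup\langle\in\rangle\Theta,\ V=Y$ |

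For the converse use the last column. The premises give $\Gamma\cap\Delta\subseteq[\ni]U\cap[\not\ni\rangle U$, and for CEM they give the same for $\Theta\cap\Pi$. Since $\rhd$ is antitone in its first argument and monotone in its second, the axiom and the remaining premises give the conclusion. ∎

### 4.2. Conservativity

First we prove the first half of **(e)**. If $\ell=h$, the condition for $\mathrm C_1$ is trivial, and that for $\mathrm C_2$ gives all $\mathrm C_k$ with $k\ge2$ by iteration. Either P or D gives $\ell\varnothing=\varnothing$, which together with $\mathrm C_k$ gives $\mathrm D_k$.

Next, given a set $W$, take $\mathcal N=\mathcal P(W)$ and let $R_\ni,R_{\not\ni}$ be actual membership and non-membership. Then

$$[\ni]U=\{V:V\subseteq U\},\qquad \langle\not\ni\rangle U=\{V:U\not\subseteq V\},\qquad [\not\ni\rangle U=\{V:U\subseteq V\}.$$

For monotone maps $a,b$ on $\mathcal P(W)$, define a frame $\mathbb F(a,b)$ by

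$$R_\nu(w,V)\iff w\in aV,\qquad R_{\nu^c}(w,V)\iff w\notin bV.$$

In this frame $\ell U=\bigcup_{V\subseteq U}aV=aU$ and $hU=\bigcap_{V\supseteq U}bV=bU$.

Now let $W$ be the set of maximal $\mathbf L_E$-consistent sets of formulas. Put $|\varphi|=\{w:\varphi\in w\}$ and interpret $p$ as $|p|$. By Lindenbaum's lemma, $|\varphi|\subseteq|\psi|$ iff $\varphi\to\psi\in\mathbf L_E$.

*Monotonic case.* Put

$$aU=\bigcup\{|\nabla\varphi|:|\varphi|\subseteq U\}.$$

This map is monotone, and $a|\varphi|=|\nabla\varphi|$ by the monotonicity rule. It satisfies the axioms in $E$ for all subsets:

- N and P concern only $|\top|$ and $|\bot|$.
- For T, if $|\varphi|\subseteq U$ then $|\nabla\varphi|\subseteq U$.
- For C, witnesses $\varphi,\psi$ for $w\in aU\cap aV$ give the witness $\varphi\wedge\psi$ for $w\in a(U\cap V)$.
- For D, witnesses $\varphi,\psi$ for $w\in aU\cap a(U^c)$ would satisfy $|\psi|\subseteq|\neg\varphi|$, putting both $\nabla\varphi$ and $\nabla\neg\varphi$ in $w$.

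We use the supported frame $\mathbb F(a,a)$.

*Conditional case.* Let $R_f(w,U,v)$ hold iff $U=|\varphi|$ for some $\varphi$ with $\{\chi:(\varphi>\chi)\in w\}\subseteq v$. By RCEA the choice of $\varphi$ does not matter. Since $[\ni]U\cap[\not\ni\rangle U=\{U\}$, RCK and Lindenbaum's lemma give $(|\varphi|>|\psi|)=|\varphi>\psi|$.

The set $\{v:R_f(w,U,v)\}$ is empty unless $U$ has the form $|\varphi|$. In that case:

- Under ID it is contained in $U$.
- Under CS, if $w\in U$, each of its members includes $w$ and so equals $w$.
- Under CEM its members agree on every formula, so there is at most one.

Thus the translations of $E$ are valid.

In both cases the frame validates all rules of $\mathsf{DC}_E^+$, by Lemma 7 and the first half of (e). By induction, $\tau_i\varphi$ has truth set $|\varphi|$. So derivability of $\tau_1\varphi\vdash\tau_2\psi$ gives $|\varphi|\subseteq|\psi|$. This proves **(c)**.

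The frames of [1] have nonempty sorts, and this changes nothing. Each $\mathbf L_E$ is consistent: read $\nabla\varphi$ as $\varphi$ and $\varphi>\psi$ as $\top$. So the frames just built have nonempty sorts, and $I\vdash I$ is underivable in both types. Hence the models of Section 3 for our calculi also have nonempty sorts.

### 4.3. Completeness for the original logics

Let $\varphi\to\psi\in\mathbf L_E$. By Theorem 2, it suffices to check its translation on any frame validating the rules of $\mathsf{DC}_E^+$.

*Conditional case.* The operation $U>V$ preserves finite intersections in $V$, including the empty one. It satisfies $E$ by Lemma 7. Hence it validates $\mathbf L_E$, and $\tau_1=\tau_2$ evaluates formulas using exactly this operation.

*Monotonic case.* We find an operation between $\ell$ and $h$ that satisfies $E$. Let $K$ be the set of $k$ such that $\mathrm C_k$ is a rule of $\mathsf{DC}_E^+$. Put

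$$\nabla U=\bigcup\{\ell U_1\cap\dots\cap\ell U_k:\ k\in K,\ U_1\cap\dots\cap U_k\subseteq U\}.$$

This map is monotone. We have $\ell U\subseteq\nabla U$ because $1\in K$, and $\nabla U\subseteq hU$ by Lemma 7. It satisfies each axiom in $E$:

- For N, $0\in K$, so $\nabla W=W$.
- For C, $K$ is closed under addition, so witnessing lists can be concatenated.
- For T, $\bigcap\ell U_i\subseteq\bigcap U_i\subseteq U$.
- A failure of P or D at $w$ gives $m$ sets $U_i$ with empty intersection and $w\in\bigcap\ell U_i$. Here $m\ge1$, since $w\in W$. If C is not in $E$, then $m=1$ for P and $m\le2$ for D. In every case this contradicts the condition for $\mathrm D_m$, which holds because it is assumed or, for $m=1$, follows from $\mathrm D_2$.

So $\nabla$ validates $\mathbf L_E$. Evaluating original formulas with this $\nabla$, induction gives the inclusions of truth sets $\tau_1\chi\subseteq\chi\subseteq\tau_2\chi$. Therefore

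$$\tau_1\varphi\subseteq\varphi\subseteq\psi\subseteq\tau_2\psi.$$

This proves **(d)**.

### 4.4. The correction is necessary

Suppose C is not in $E$. Let $W=\{0,1\}$, let $aU=U$, and let $bU=\{1-w:w\in U\}$. The frame $\mathbb F(a,b)$ validates the translations of N, P, T and D. It refutes the translation of $\nabla p\to\nabla p$ when $p=\{0\}$.

Suppose C is in $E$. Let $W=\{0,1,2,3\}$ and

$$aU=\begin{cases}U&\text{if }\#U\ge3,\\ \varnothing&\text{otherwise,}\end{cases}\qquad
bU=\begin{cases}W&\text{if }\#U\ge2,\\ \varnothing&\text{otherwise.}\end{cases}$$

Two sets of size at least three meet in at least two elements. It follows that $\mathbb F(a,b)$ validates the translations of all five axioms, and even the rule $\mathrm C_1$.

Interpret $p,q,r$ as the complements of $\{1\},\{2\},\{3\}$. The translation of the theorem

$$\nabla p\wedge\nabla q\wedge\nabla r\to\nabla(p\wedge q\wedge r)$$

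then has left side $\{0\}$ and right side $\varnothing$.

In each case (a) shows that a translated theorem is underivable in $\mathsf{DC}_E$. This finishes **(e)** and the proof of Theorem 1. ∎

**Remark on sides.** We have followed the usual convention that structural connectives occur only on their designated sides. The grammar printed in [1] does not enforce this. Soundness is unaffected, since the rules are valid for arbitrary subsets. Cut elimination also extends: replace each maximal misplaced substructure by $I$ throughout a derivation, apply (b), and restore the misplaced substructures of the endsequent by display and weakening.

## 5. The correspondence table

Theorem 1 of [1] collects twelve known correspondences [15, 16] and reproves them by ALBA. We did not use it, but it too has a direct proof.

Let $\nu(w)$ be an upward closed family of subsets of $W$ for each $w$, and put $\nabla U=\{w:U\in\nu(w)\}$. For $f:W\times\mathcal P(W)\to\mathcal P(W)$, put $(U>V)=\{w:f(w,U)\subseteq V\}$.

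**Proposition 8.** *Each axiom below is valid iff its condition holds for all $w,U,V$.*

| Axiom | Condition |
|---|---|
| N | $W\in\nu(w)$ |
| P | $\varnothing\notin\nu(w)$ |
| C | $U,V\in\nu(w)\Rightarrow U\cap V\in\nu(w)$ |
| T | $U\in\nu(w)\Rightarrow w\in U$ |
| D | $U\in\nu(w)\Rightarrow U^c\notin\nu(w)$ |
| 4′: $\nabla p\to\nabla\nabla p$ | $U\in\nu(w)\Rightarrow\nabla U\in\nu(w)$ |
| 5: $\neg\nabla\neg p\to\nabla\neg\nabla\neg p$ | $U\notin\nu(w)\Rightarrow(\nabla U)^c\in\nu(w)$ |
| B: $p\to\nabla\neg\nabla\neg p$ | $w\in U\Rightarrow(\nabla(U^c))^c\in\nu(w)$ |
| ID | $f(w,U)\subseteq U$ |
| 4: $\nabla\nabla p\to\nabla p$ | $U\in\nu(w)$ and $U\subseteq\nabla V$ imply $V\in\nu(w)$ |
| CS | $w\in U\Rightarrow f(w,U)\subseteq\{w\}$ |
| CEM | $f(w,U)$ has at most one element |

*Proof.* The first nine conditions are the axioms evaluated at $w$ with $p=U$ and $q=V$, except that for 5 we take $p=U^c$.

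For 4, upward closure shows that $\nabla V\in\nu(w)$ iff some $U\in\nu(w)$ is contained in $\nabla V$. For CS, the least value of $q$ containing $w$ is $\{w\}$. For CEM, a set lies inside $V$ or inside $V^c$ for every $V$ iff it has at most one element. ∎

The hypothesis $w\in U$ for CS is omitted in the statement in [1], but appears in the computation in its appendix.
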